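\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cA}{\mathcal A}\newcommand{\cT}{\mathcal T}
\newcommand{\CR}{C_{\mathrm R}}\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ft}{\mathsf t}\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Random friend trees with long walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $k$-step random friend tree, each new vertex attaches to the endpoint of a $k$-step random walk started from a uniform vertex. We determine the fringe and degree distributions of the tree of size $n$ in every regime in which both $n$ and $k$ are large. Long even walks reproduce those of the Barab\'asi--Albert tree. Long odd walks never do. For them, the tree is locally a mixture of two-type preferential attachment trees, whose parameter has the law of the diffusion $dc=2\sqrt{\CR}\,c(1-c)\,dB$ at time $(\log n)/k$. Here $\CR=0.7475\ldots$ is R\'enyi's parking constant. In particular, there is a phase transition when $k$ is of order $\log n$. Longer odd walks give a power law with a random exponent in $(2,3)$, while shorter ones give a tree in which almost every vertex is a leaf.
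\end{abstract}
\maketitle

\section{Introduction}

{\bf Local growth rules.} Preferential attachment \cite{BA} produces power-law degrees, but a newcomer must be able to sample a vertex in proportion to its degree. Saram\"aki and Kaski \cite{SK} proposed a local substitute, in which the newcomer runs a random walk and links to the vertex where it stops. Since the stationary law of the walk is proportional to the degree, one expects long walks to recover preferential attachment. This paper determines when they do, and what happens when they do not.

{\bf The model.} Fix $k\ge1$, and let $T_2$ be the edge $\{1,2\}$. Given $T_n$, choose a uniform vertex $V_n$, run a simple random walk from it for $k$ steps, and attach vertex $n+1$ to the endpoint $W_n$. This is the \emph{$k$-step random friend tree}. The length $k$ is constant while a tree is being grown, but we let it depend on the final size.

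{\bf Motivation and challenges.} Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi \cite{RFT} showed that the case $k=1$ is very far from preferential attachment: there are vertices of linear degree, and only $o(n^{0.9})$ vertices are not leaves. They presented the $k$-step trees as an interpolation between the uniform recursive tree and the preferential attachment tree, and asked which behaviours occur along the family.

The obstacle is that the growth rate of a vertex depends on its whole $k$-neighbourhood, so degree counts satisfy no closed recursion. Mixing does not help either. A subtree of size $s$ traps the walk for at least about $s$ steps, and the lengths that matter turn out to be logarithmic in $n$.

{\bf Results and comparison.} We describe the tree as $n$ and $k$ tend to infinity at arbitrary relative speeds. The main result, Theorem~\ref{thm:fringe}, gives the limiting distribution of fringe subtrees. For odd $k$ it is an explicit function of $\tau=(\log n)/k$ and of one uniform random variable. As $\tau$ runs from $0$ to $\infty$, it passes from a scale-free tree to the leaf-dominated behaviour known for $k=1$ (Theorem~\ref{thm:phase}). For even $k$ the limit is that of the Barab\'asi--Albert tree, however slowly $k$ grows. This case is a short by-product of the method.

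Here is the mechanism. Colour the tree properly in red and blue. For odd $k$, vertex $n+1$ has the colour of $V_n$, so colour is inherited like a neutral gene, and the local colour proportions drift at random. These proportions set the attachment rates. Consider a colour fluctuation along an eigenvector of the walk with eigenvalue $1-x/k$. In the time scale $\log n$, the growth of the traps makes $x$ decrease at rate $x$, while the walk damps the variance of the fluctuation at rate $2(1-e^{-x})$. The fraction of the variance that reaches $x=0$, and so becomes permanent, is
\begin{equation}\label{eq:Fstar}
F_*(x)=\exp\Big(-2\int_0^x\frac{1-e^{-s}}s\,ds\Big).
\end{equation}
The eigenvalues are spread uniformly in $x$, so the diffusion constant is proportional to
\[\CR=\int_0^\infty F_*(x)\,dx=0.74759\ldots,\]
which is R\'enyi's formula for the density of randomly parked cars \cite{Renyi}. The proof makes this picture rigorous through exact update formulas for the resolvent of the walk and for its determinant. We prove nothing about growth exponents for fixed $k$. A conjecture is stated in Section~\ref{sec:open}.

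{\bf Earlier work.} It was asserted in \cite{SK,ES} that even short walks give the Barab\'asi--Albert degree law. Cannings and Jordan \cite{CJ} disproved this for $k=1$. They also observed that the global colour proportion is a P\'olya urn for every odd $k$. That observation is our starting point. The other rigorous work on the model that we know of concerns $k=1$. Krapivsky and Redner \cite{KR} predicted about $n^{0.566}$ non-leaves in that case. Bohman, Dubroff and Warnke \cite{BDW} sharpened the bounds of \cite{RFT} to $n^{0.43}$ and $n^{0.64}$, and Hartle, Krapivsky, Redner and Zhang \cite{HKRZ} computed the exponent for modified rules.

For trees built by a single walker that never restarts, a parity effect is found in \cite{IFN} and a link with preferential attachment in \cite{EIPR}. Fringe distributions go back to Aldous \cite{Aldous}, and multi-type preferential attachment is studied in \cite{Ros}. Our limiting diffusion is Kimura's model of fluctuating selection \cite{Kimura}. The argument that excludes jumps borrows the truncation idea of De Giorgi's regularity method.

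{\bf Outline.} Section~\ref{sec:not} fixes notation. Sections~\ref{sec:local} and~\ref{sec:global} state the local and global results, which are proved in Sections~\ref{sec:plocal} and~\ref{sec:pglobal}. Section~\ref{sec:open} lists open questions, and the appendix proves two auxiliary lemmas.

\section{Notation}\label{sec:not}

Root $T_n$ at vertex $1$. The \emph{fringe subtree} of $v$ consists of $v$ and its descendants. Let $X_n^{\ft}$ count the vertices whose fringe subtree is isomorphic to the finite rooted tree $\ft$. Let $X_n^d$ count the vertices of degree $d$, and put $X_n^{\ge2}=n-X_n^1$. The vertices at even distance from the root are \emph{red} and form the set $A$. The others are \emph{blue}. Let $U_n$ be the proportion of red vertices. For odd $k$ this is a P\'olya urn, so $U_n$ is uniform on $\{1/n,\dots,(n-1)/n\}$, and $\E(U_j-U_n)^2\le1/j$ for $j\le n$.

On a tree with $n\ge2$ vertices, write $D$ for the degree and $P$ for the transition operator of simple random walk. Set
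\[\ip fg=\sum_vD(v)f(v)g(v),\qquad\|f\|^2=\ip ff,\qquad\|f\|_1=\ip1{|f|}.\]
Then $P$ is self-adjoint. Put $\cE(f,g)=\ip f{(I-P)g}$ and $\cE(f)=\cE(f,f)$, and let $\TV(f)$ be the sum of $|f(v)-f(w)|$ over all edges $vw$. Note that $\|(I-P)f\|_1\le2\TV(f)$.

By reversibility, $W_n=w$ with probability $D(w)\rho(w)/n$, where $\rho=P^k(1/D)\in[0,1]$. Define
\[H=\tfrac12(I+P)P^k,\qquad\hat\xi=2H(\xi/D),\qquad p=\widehat{\one_A},\qquad q=\widehat{\one_{A^c}}.\]
By parity, $p$ and $q$ take values in $[0,1]$. For odd $k$ we have $\rho=p$ on blue vertices and $\rho=q$ on red ones. For even $k$ the roles are exchanged.

For $c\in[0,1]$, define a random tree $\cT_c$ as follows. The root is red with probability $c$ and blue otherwise. In continuous time, a blue vertex with $j$ children gets a red child at rate $c(j+1)$, and a red vertex with $j$ children gets a blue child at rate $(1-c)(j+1)$. Stop at an independent exponential time of mean one. Let $\pi_\ft(c)$ be the probability that $\cT_c$ has shape $\ft$. The root has $d-1$ children with probability
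\begin{equation}\label{eq:pid}
\pi_d(c)=c\,y_d(1-c)+(1-c)\,y_d(c),\qquad y_d(r)=\frac1{1+dr}\prod_{j=1}^{d-1}\frac{jr}{1+jr}.
\end{equation}
The tree $\cT_{1/2}$ is the limiting fringe subtree of the Barab\'asi--Albert tree.

Let $(\cP_\tau)$ be the semigroup of the diffusion $dc=2\sqrt{\CR}\,c(1-c)\,dB$ on $[0,1]$. Its generator is $\cG\Phi=2\CR c^2(1-c)^2\Phi''$. Girsanov's theorem applied to $\operatorname{artanh}(2c-1)$ gives
\begin{equation}\label{eq:semigroup}
\cP_\tau\Phi(c)=e^{-\CR\tau/2}\,\E\big[m\,\Phi(ce^Z/m)\big],\qquad m=ce^Z+(1-c)e^{-Z},
\end{equation}
where $Z$ is centred Gaussian with variance $\CR\tau$. In particular, for smooth $\Phi$ each derivative of $\cP_\tau\Phi$ is bounded on $[0,1]$, locally uniformly in $\tau$. Since $m\ge2\sqrt{c(1-c)}$, also
\begin{equation}\label{eq:decay}
\cP_\tau[c(1-c)]\le e^{-\CR\tau/2}.
\end{equation}

We write $X\lesssim Y$ if $X\le CY$, and $X\preceq Y$ if $X\le C(\log k)^CY$. Here $C$ does not depend on $n$, $k$ or the tree. Throughout, $k$ is large.

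\section{Local results}\label{sec:local}

The first result says that the attachment rates have the law of the diffusion, started from the global colour proportion.

\begin{tcolorbox}
\begin{thm}[Diffusion of attachment rates]\label{thm:rates}
Let $\Phi$ be continuous on $[0,1]$ and put $\tau=(\log n)/k$. As $\min(n,k)\to\infty$ with $k$ odd, in $L^1$,
\[\frac1{2n}\sum_{v\in T_n}D(v)\Phi(p(v))-\cP_\tau\Phi(U_n)\to0\quad\text{and}\quad\frac{\|p+q-1\|_1}n\to0.\]
\end{thm}
\end{tcolorbox}

The rates vary slowly enough to determine the local shape of the tree.

\begin{tcolorbox}
\begin{thm}[Fringe subtrees]\label{thm:fringe}
Put $\tau=(\log n)/k$. As $\min(n,k)\to\infty$,
\begin{align*}
\E\sum_\ft\Big|\frac{X_n^\ft}n-\cP_\tau\pi_\ft(U_n)\Big|&\to0\quad\text{along odd }k,\\
\E\sum_\ft\Big|\frac{X_n^\ft}n-\pi_\ft(1/2)\Big|&\to0\quad\text{along even }k.
\end{align*}
\end{thm}
\end{tcolorbox}

\section{Global results}\label{sec:global}

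For the degree sequence, Theorem~\ref{thm:fringe} gives a complete phase diagram.

\begin{tcolorbox}
\begin{thm}[Phase transition at walk length $\log n$]\label{thm:phase}
Let $k=k(n)\to\infty$ be odd, and let $U$ be uniform on $[0,1]$.
\begin{enumerate}
\item If $k/\log n\to\infty$, then $(X_n^d/n)_{d\ge1}\to(\pi_d(U))_{d\ge1}$ in distribution. The limit is a power law with the random exponent $1+1/\max(U,1-U)\in(2,3)$.
\item If $(\log n)/k\to\tau\in(0,\infty)$, then $(X_n^d/n)_{d\ge1}\to(\cP_\tau\pi_d(U))_{d\ge1}$ in distribution. The limit gives mass $d^{-1+o(1)}$ to $[d,\infty)$ as $d\to\infty$.
\item $X_n^{\ge2}/n\to0$ in probability if and only if $k=o(\log n)$.
\end{enumerate}
If instead $k(n)\to\infty$ is even, then $X_n^d/n\to4/(d(d+1)(d+2))$ in probability.
\end{thm}
\end{tcolorbox}

\section{Proofs of local properties}\label{sec:plocal}

We measure time by $\log n$ and divide it into windows of length $h=k^{1/100}$. At the start of a window we cut the tree into large blocks, on each of which $p$ is nearly constant. We then show that during the window $p$ has no drift, has the predicted variance, and makes no jumps.

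\subsection{Drifts and profiles}

For a function $F$ of the tree, write $F_n=F(T_n)$. Let $\Delta F(w)$ be the change in $F$ when a leaf is attached to $w$. Put $\cL F=\ip\rho{\Delta F}$ and $\cD F=\cL F-F$. Then
\begin{equation}\label{eq:drift}
\E\Big[\frac{F_{n+1}}{n+1}-\frac{F_n}n\,\Big|\,T_n\Big]=\frac{\cD F_n}{n(n+1)}.
\end{equation}
Let $n_t$ be the largest $n$ with $\sum_{j\le n}1/j\le t$, so that $n_t\asymp e^t$, and put $[F]_t=F_{n_t}/n_t$. If $|F|\le k^{20}n$ and $|\Delta F|\le k^{20}$, then for $h\le t\le t'$,
\begin{equation}\label{eq:dynkin}
[F]_{t'}-[F]_t=\int_t^{t'}[\cD F]_s\,ds+\eps,\qquad\E|\eps|\le e^{-h/3}.
\end{equation}
Indeed, $\eps$ is a martingale with $j$th increment $O(k^{20}/j)$, plus two end terms. These size conditions hold in every application below.

A \emph{profile} created at time $i$ is a function $c:T_i\to[0,1]$, determined by $T_i$, such that every vertex has a neighbour with the same value. Later vertices inherit the value of their parent. An edge is a \emph{cut} if $c$ differs at its ends, and the number $\kappa$ of cuts never changes. Deleting the cuts leaves $\kappa+1$ trees, called \emph{blocks}, each with at least two vertices. By stationarity,
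\begin{equation}\label{eq:cross}
\sum_vD(v)\,\mathbf P_v\{\text{the walk uses a cut within }j\text{ steps}\}\le2j\kappa.
\end{equation}
The symbol $\omega$ always denotes a function of $c$ with $|\omega|\le1$. Counting edges in each block gives
\begin{equation}\label{eq:count}
\ip1\omega=2\sum_v\omega(v)+O(\kappa+1).
\end{equation}

A \emph{charge} is a function $\xi$ with $|\xi|\le1$ whose value at $v$ depends only on $c(v)$ and the colour of $v$. The main example is
\[\delta=\one_A-c.\]
For odd $k$, the new vertex has charge $\xi(V_n)$ unless the walk uses a cut. Hence
\begin{equation}\label{eq:conserve}
\cD\sum_v\xi(v)=O(k\kappa)\qquad(k\text{ odd}).
\end{equation}

\subsection{Smoothing by the walk}

For any function $\xi$, let $S_\xi$ be the spectral measure of $\xi/D$ with respect to $P$. We write $\lambda\in[-1,1]$ for the spectral variable and $x=k(1-\lambda)$. Define
\[Q(\xi)=\int\frac{dS_\xi}{1+x},\qquad\cB_a(\xi)=k\int\frac{x\,dS_\xi}{(a+x)^2},\qquad\cB=\cB_1.\]
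The square roots of these quantities are seminorms. From their symbols we read off
\begin{equation}\label{eq:Qfacts}
\cB\le kQ,\qquad Q(\xi)\le\|\xi/D\|^2,\qquad\|\hat\xi\|^2\lesssim Q(\xi),\qquad\Big(\sum_v\xi(v)\Big)^2\le2nQ(\xi).
\end{equation}
Finally, let $\Theta=2+\sup_{\|f\|=1}\TV(Hf)$.

\begin{lem}\label{lem:smooth}
We have
\[\|p+q-1\|\le\Theta,\qquad\Theta^2\lesssim n/k+1,\qquad\E\Theta_n^2\lesssim nk^{-10/9}+1,\]
as well as $Q(1-D/2)\lesssim n/k+1$ and $\cB(1)\lesssim n+k$. Moreover, for every $f$,
\begin{align}
|\ip{\rho-\tfrac12}f|&\le\sqrt{n\cE(f)}+\|f\|_\infty,\label{eq:rho1}\\
|\ip{\rho-\tfrac12}f|&\le\Theta\|f\|+\TV(f).\label{eq:rho2}
\end{align}
\end{lem}

\begin{proof}
Let $\ell(v)$ be the distance from $v$ to the root $o$. Then $\cE(\ell)\le n$ and
\begin{equation}\label{eq:depth}
\frac1D-\frac12=\frac12(I-P)\ell+\frac{\one_o}D.
\end{equation}
This gives the bound on $Q(1-D/2)$. The bound on $\cB(1)=\cB(1-D/2)$ follows from \eqref{eq:Qfacts}. Pairing \eqref{eq:depth} with $P^kf$ gives \eqref{eq:rho1}. Pairing it with $2Hf$ gives
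\[|\ip{p+q-1}f|\le\TV(Hf)+2\|f\|,\]
so $\|p+q-1\|\le\Theta$. The identity $\ip\rho f=\frac12\ip{p+q}f+\frac12\ip\rho{(I-P)f}$ then gives \eqref{eq:rho2}.

It remains to bound $\Theta$. Let $s_v$ be the size of the fringe subtree of $v$, let $m=k^{1/3}$, and let $N=\#\{v:s_v>m\}$. Take $g=Hf$ with $\|f\|=1$. The spectral theorem gives $\cE(g)\lesssim1/k$ and $\|(I-P)g\|\lesssim1/k$. The edges above vertices with $s_v>m$ therefore contribute $O(\sqrt{N/k})$ to $\TV(g)$.

The increment of $g$ along the edge above $v$ equals the sum of $D(I-P)g$ over the fringe subtree of $v$. Each vertex lies in at most $m$ fringe subtrees of size at most $m$. So the other edges contribute at most $m\|(I-P)g\|_1\lesssim m\sqrt n/k$, and
\[\Theta^2\lesssim1+N/k+nk^{-4/3}.\]
Finally, $F=\sum_vs_v^{1/3}$ satisfies $\cL F\le n+\frac23F$, because $\rho\le1$ and a fringe subtree of size $s$ has total degree at most $2s$. By \eqref{eq:drift}, $\E F_n\le3n$, so $\E N\le3nk^{-1/9}$.
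\end{proof}

For a profile $c$, put $e=|p-c|+|q-(1-c)|$.

\begin{lem}\label{lem:commute}
If $|\xi|\le D$, then
\[\|\widehat{\omega\xi}-\omega\hat\xi\|_1\lesssim k\kappa,\qquad Q(\omega\xi)\lesssim Q(\xi)+k^2\kappa,\qquad\cB(\omega\xi)\lesssim\cB(\xi)+k^3\kappa.\]
Moreover, $\|p-c-\hat\delta\|^2\lesssim\Theta^2+k\kappa$ and $\|e\|^2\lesssim Q(\delta)+\Theta^2+k\kappa$.
\end{lem}

\begin{proof}
By \eqref{eq:cross}, $\|P^j(\omega f)-\omega P^jf\|_1\le4j\kappa\|f\|_\infty$, which gives the first bound.

The operator $K=(I+k(I-P))^{-1}$ is $P^j$ averaged over a geometric $j$ of mean $k$. For $f=K(\xi/D)$ we have $|f|\le1$, $Q(\xi)=\|f\|^2+k\cE(f)$ and $\cB(\xi)=k^2\cE(f)$. Also $K(\omega\xi/D)=\omega f+r$, where $|r|\le2$ and $\|r\|_1\lesssim k\kappa$. Since $\cE(\omega f)\le\cE(f)+4\kappa$ and $\cE(r)\le2\|r\|^2$, the next two bounds follow.

Lastly, $\hat\delta-(p-c(p+q))$ is bounded and has $\|\cdot\|_1$-norm $O(k\kappa)$. Now use Lemma~\ref{lem:smooth} and \eqref{eq:Qfacts}.
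\end{proof}

\subsection{Two exact update formulas}

For $0<\theta\le1/2$ and $z=\sqrt{1-\theta}$, let $M_\theta=\operatorname{diag}(D)(I-zP)$. This symmetric matrix has quadratic form $z\cE(f)+(1-z)\|f\|^2$. Its inverse is
\[G(v,w)=\sum_{j\ge0}z^jP^j(v,w)/D(w).\]
Put
\[\gamma_\theta(w)=G(w,w),\qquad\Gamma_\theta=\|\gamma_\theta\|_1,\qquad\tilde\gamma_\theta=\theta^{-1}\log(1+\theta\gamma_\theta).\]
Then $\gamma_\theta$ decreases in $\theta$, $\gamma_\theta\le2/\theta$, and $0\le\gamma_\theta-\tilde\gamma_\theta\le\theta\gamma_\theta^2$. Differentiation gives
\begin{equation}\label{eq:Lambda}
\Lambda_\theta:=\partial_\theta\log\det M_\theta=\frac{\Gamma_\theta-n}{2(1-\theta)}\ge0.
\end{equation}

\begin{lem}\label{lem:green}
\begin{enumerate}
\item $\gamma_\theta\lesssim\theta^{-1/2}+1/(\theta n)$ and $\TV(\gamma_\theta)\lesssim n$.
\item $\ip{\one_A-\one_{A^c}}{\gamma_\theta}=|A|-|A^c|$.
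\item For $J_{\theta',\theta}=\int_{\theta'}^\theta\Lambda_s\,ds/s$, we have
\[\Delta J_{\theta',\theta}=\tilde\gamma_\theta-\tilde\gamma_{\theta'}+\int_{\theta'}^\theta\tilde\gamma_s\,\frac{ds}s.\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The minimum of $f^{\mathsf T}M_\theta f$ subject to $f(w)=1$ is $1/\gamma_\theta(w)$. Take a connected set of $r=\min(n,\lceil\theta^{-1/2}\rceil)$ vertices containing $w$. Either $f\ge1/2$ on this set, or $\cE(f)\ge1/(4r)$. Hence $\gamma_\theta(w)\lesssim r+1/(\theta r)$.

For adjacent $v$ and $w$, the variational formula for $G$ gives $G(v,v)+G(w,w)-2G(v,w)\le1/z$. The Markov property gives $G(v,w)\le\min(G(v,v),G(w,w))$. So $|\gamma_\theta(v)-\gamma_\theta(w)|\le1/z$.

(2) For $j\ge1$, the restrictions of $P^{2j}$ to $A$ and to $A^c$ have the same trace. Odd powers have zero diagonal.

(3) Attach a leaf to $w$ and eliminate it by a Schur complement. This replaces $M_s$ by $M_s+s\one_w\one_w^{\mathsf T}$, so $\Delta\log\det M_s=s\tilde\gamma_s$. Integrate by parts.
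\end{proof}

For $0<a\le2$, take $z=k/(k+a)$ and $\theta=\theta_a=1-z^2\asymp a/k$. We abbreviate $\gamma=\gamma_{\theta_1}$ and $\Gamma=\Gamma_{\theta_1}$. For a charge $\xi$, set
\[g=(I-zP)^{-1}(\xi/D),\qquad u=\theta g,\qquad R_a=\ip{\xi/D}g=\frac kz\int\frac{dS_\xi}{a+x}.\]
Then $|u|\le2$, $\cE(g)=\cB_a/z^2$ and $R_1=(k+1)Q$. Let $\xi'(w)$ be the charge that a new child of $w$ would receive, and put
\[\cN_a=\Big\langle\rho,\frac{(z\xi'-u)^2\gamma_\theta}{1+\theta\gamma_\theta}\Big\rangle,\qquad f_a=\frac x{(a+x)^2}-\frac{2(1-\lambda^k)}{a+x}.\]

\begin{lem}\label{lem:R}
For odd $k$,
\begin{equation}\label{eq:R}
\cD R_a=\sum_v\xi(v)^2+k\int f_a\,dS_\xi+\cN_a-\frac{\ip{\rho-\frac12}{u^2}}\theta+O\Big(\int\frac{a\,dS_\xi}{a+x}+\frac{k\kappa}\theta\Big).
\end{equation}
Consequently,
\begin{align}
\cD R_1&\le-\tfrac12\cB+9\Gamma+C(n+k+k^2\kappa),\label{eq:upper}\\
\cD R_a&\ge\tfrac14\cB_a-C(\cB+n+k/a)\qquad\text{if }a\le1\text{ and }\kappa=0.\label{eq:lower}
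\end{align}
\end{lem}

\begin{proof}
We have $R_a=\max_f\big(2\sum_v\xi(v)f(v)-f^{\mathsf T}M_\theta f\big)$, attained at $g$. Attach a leaf to $w$ and maximise first over the value of $f$ at that leaf. This adds $(\xi'+zf(w))^2-f(w)^2$ to the expression. Maximising over the other values then gives
\begin{equation}\label{eq:update}
\Delta R_a=\xi'^2+2z\xi'g-\theta g^2+\frac{(z\xi'-u)^2\gamma_\theta}{1+\theta\gamma_\theta}.
\end{equation}
In the first two terms, replace $\xi'$ by the charge of the starting vertex of the walk. By \eqref{eq:cross} this changes $\cL R_a$ by $O(k\kappa/\theta)$, and the two terms then contribute $\sum_v\xi(v)^2+2z\ip{\xi/D}{P^kg}$. In the third term write $\rho=\frac12+(\rho-\frac12)$. Since $1-z\lambda=z(a+x)/k$,
\[\frac{2z\lambda^k-1}{1-z\lambda}-\frac\theta{2(1-z\lambda)^2}=kf_a-\frac a{a+x}-\frac{a^2}{2(a+x)^2}.\]
This proves \eqref{eq:R}. By \eqref{eq:rho1} and $\cE(u^2)\le16\theta^2\cE(g)$,
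\begin{equation}\label{eq:rhoerr}
\theta^{-1}|\ip{\rho-\tfrac12}{u^2}|\lesssim\sqrt{n\cB_a}+k/a.
\end{equation}
For odd $k$ we have $x/(1+x)\le1-\lambda^k\le\min(x,2)$. The lower bound gives $f_1\le-x/(1+x)^2$. For $a\le1$, the upper bound gives
\[f_a\ge\frac x{2(a+x)^2}-\frac{Cx}{(1+x)^2},\]
as one sees by separating the cases $a+x\le1/4$ and $a+x>1/4$. Since $S_\xi$ has mass at most $n$, $\cN_a\ge0$ and $\cN_1\le9\Gamma$, both inequalities follow.
\end{proof}

Lemma~\ref{lem:green} gives $\Gamma\lesssim n\sqrt k+k$. Inserting this in \eqref{eq:upper} and summing \eqref{eq:drift} yields a crude stability estimate.

\begin{cor}\label{cor:stable}
For odd $k$, a profile created at time $i$, and $j\ge i$,
\[\E\frac{Q(\delta)_j}j\lesssim\E\frac{Q(\delta)_i+1+k\kappa}i+\frac{\log(j/i)}{\sqrt k}.\]
\end{cor}

\subsection{A typical window}\label{sec:window}

From here until the end of Section~\ref{sec:diffusion}, $k$ is odd. Let $\mathcal I\subset[h,\infty)$ be an interval of length at least $k$. Choose $t$ uniformly in $\mathcal I$, independently of the tree process. The symbol $\E$ now includes this choice. All estimates are uniform in $\mathcal I$, and $\omega$ may depend on $t$.

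\begin{lem}\label{lem:apriori}
We have $\E[\Gamma]_t\preceq1$, and $\E[a\cB_a(\one_A)]_t\preceq1$ for $k^{-16}\le a\le1$.
\end{lem}

\begin{proof}
For $n\ge k$ and $\theta_1\le s\le1/2$, we have $\gamma_s\lesssim s^{-1/2}\lesssim\sqrt k$ and $\Theta\lesssim\sqrt{n/k}$. By \eqref{eq:rho2}, Lemma~\ref{lem:green}(1) and \eqref{eq:Lambda}, both $\ip\rho{\tilde\gamma_s}$ and $\Lambda_s$ equal $\Gamma_s/2+O(n)$. So Lemma~\ref{lem:green}(3) gives
\[\cD J_{\theta_1,1/2}=-\Gamma/2+O(n\log k).\]
Since $0\le J_{\theta_1,1/2}\lesssim n\sqrt k$, applying \eqref{eq:dynkin} over $\mathcal I$ proves the first claim.

Now take $\xi=\one_A$ and a constant profile, so that $\kappa=0$ and $0\le R_a\lesssim nk/a$. Integrating \eqref{eq:upper} over $\mathcal I$ gives $\E[\cB]_t\preceq1$. Integrating \eqref{eq:lower} then gives $\E[\cB_a]_t\preceq1/a$.
\end{proof}

\begin{lem}\label{lem:window}
There is a profile created at time $n_t$, with values in $\{0,1/k,\dots,1\}$, such that $\kappa\lesssim n_tk^{-7}$ and, for $\xi=\omega\delta$ and $0\le r\le h$,
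\[\E[\Gamma+\cB(\xi)]_{t+r}\preceq1,\qquad\E[Q(\xi)+\|e\|^2]_{t+r}\preceq\frac{1+r}k,\qquad\E[\Theta^2]_{t+r}\lesssim k^{-10/9}.\]
\end{lem}

\begin{proof}
On $T_{n_t}$, let $a=k^{-15}$ and $b=a(aI+k(I-P))^{-1}p$. This function takes values in $[0,1]$. It satisfies $\cE(b)\lesssim an/k$, so $\TV(b)\lesssim nk^{-8}$. For $\sigma$ uniform on $[0,1)$, the function $\lfloor kb+\sigma\rfloor/k$ has on average at most $k\TV(b)$ cuts. Fix a $\sigma$ that achieves this bound.

If all the edges at some vertex are cuts, give that vertex the value of a neighbour, and repeat. No cut is created and each step removes at least one, so the procedure ends with a profile $c$. The altered vertices have total degree $O(nk^{-7})$. Hence $\|b-c\|^2\lesssim n/k^2$. Now write
\[\delta=(\one_A-Db/2)+D(b-c)/2+c(D/2-1).\]
By \eqref{eq:Qfacts} and Lemmas~\ref{lem:smooth} and~\ref{lem:commute}, the last two terms have $Q\lesssim n/k$. After division by $D$, the first term is the image of $\one_A/D$ under the multiplier
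\[1-\frac a{a+x}\cdot\frac{(1+\lambda)\lambda^k}2=O\Big(\frac x{a+x}\Big).\]
Summing over the $O(\log k)$ numbers $a'=2^{-j}$ in $[a/2,1]$, we have
\[\frac{x^2}{(a+x)^2(1+x)}\lesssim\sum_{a'}\frac{a'x}{(a'+x)^2}.\]
So Lemma~\ref{lem:apriori} gives $\E[Q(\delta)]_t\preceq1/k$.

Lemma~\ref{lem:apriori} also applies to $\mathcal I+r$, which bounds $\Gamma$ and $\cB(\one_A)$ at time $t+r$. By Lemmas~\ref{lem:smooth} and~\ref{lem:commute}, $\cB(\xi)\lesssim\cB(\one_A)+n+k^3\kappa$. Integrating \eqref{eq:upper} for the charge $\delta$ gives $\E[Q(\delta)]_{t+r}\preceq(1+r)/k$. The remaining bounds follow from Lemmas~\ref{lem:smooth} and~\ref{lem:commute}.
\end{proof}

Fix this profile. Call a functional $Z$ \emph{small} if $\sup_{r\le h}\E|[Z]_{t+r}|\to0$ as $k\to\infty$, and write $Z\approx Z'$ if $Z-Z'$ is small. We have $\|\gamma\|^2\lesssim\sqrt k\,\Gamma$. So by Lemma~\ref{lem:window} and Cauchy--Schwarz, the following are small for $\xi=\omega\delta$:
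\begin{equation}\label{eq:small}
Q,\quad\sqrt{nQ},\quad\sqrt{Q\cB},\quad k\Theta\sqrt Q,\quad(\sqrt Q+\|e\|)\|\gamma\|,\quad\frac{\|\gamma\|^2+\Gamma}k,\quad k^3(\kappa+1).
\end{equation}
The tightest of these is $k\Theta\sqrt Q$, whose normalised mean is $\preceq k^{-1/18}h^{1/2}$.

\subsection{The variance}

Let $\xi=\omega\delta$ and $V=\sum_v\omega^2c^2(1-c)^2$. For $1\le a\le2$ we have $\|u\|^2\lesssim Q$ and $\cE(u)\lesssim\cB/k^2$. The next lemma computes the density of eigenvalues at scale $1/k$.

\begin{lem}\label{lem:noise}
For fixed $a\in[1,2]$, in $L^1$,
\[\int_t^{t+h}[\cN_1-\cN_a]_s\,ds=2h[V]_t\log a+o(h).\]
\end{lem}

\begin{proof}
Put $\psi=\omega^2c(1-c)$. Let $\bar\rho$ equal $c$ on blue vertices and $1-c$ on red ones. Then $|\rho-\bar\rho|\le e$ and $\bar\rho\,\xi'^2=\psi(1-\bar\rho)$. By \eqref{eq:small},
\[\cN_a\approx\ip{\psi(1-\bar\rho)}{\gamma_{\theta_a}}.\]

A superscript $\mathsf b$ will indicate a quantity computed in the block $\mathsf b$, regarded as a tree in its own right. Let $\theta_1\le s\le\theta_2$. Couple the walk in the tree with the walk in a block until the former uses a cut. By \eqref{eq:cross},
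\[\sum_{\mathsf b}\sum_{w\in\mathsf b}|D(w)\gamma_s(w)-D^{\mathsf b}(w)\gamma_s^{\mathsf b}(w)|\le\sum_jz^j\,2j\kappa\lesssim k^2\kappa.\]
Also $\sum_{\mathsf b}\sum_{w\in\mathsf b}(D-D^{\mathsf b})\gamma^{\mathsf b}_s\lesssim k\kappa$. So we may pass between $\gamma_s$ and its block version at small cost. Define
\[\Gamma^\psi_s=\sum_{\mathsf b}\psi(\mathsf b)\Gamma_s^{\mathsf b},\qquad\Sigma=\sum_v\psi\,(\tfrac12-c)(2\one_A-1).\]
Lemma~\ref{lem:green}(2), applied in each block, gives
\[\ip{\psi\bar\rho}{\gamma_s}\approx\tfrac12\Gamma^\psi_s+\Sigma,\qquad\cN_a\approx\tfrac12\Gamma^\psi_{\theta_a}-\Sigma.\]
Since $2\one_A-1=2\delta+2c-1$, the last bound in \eqref{eq:Qfacts} gives $\Sigma\approx-\frac12\sum_v\psi(1-2c)^2$.

Let $N_s=\sum_{\mathsf b}\psi(\mathsf b)\sum_{w\in\mathsf b}D(w)\rho(w)\tilde\gamma_s^{\mathsf b}(w)$. By \eqref{eq:small}, $N_s\approx\frac12\Gamma_s^\psi+\Sigma$. Together with \eqref{eq:Lambda}, this gives
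\[N_s-\sum_{\mathsf b}\psi(\mathsf b)\Lambda_s^{\mathsf b}\approx\Sigma+\frac12\sum_v\psi\approx2V,\]
uniformly in $s$. Now put $J=\sum_{\mathsf b}\psi(\mathsf b)J^{\mathsf b}_{\theta_1,\theta_a}$. By Lemma~\ref{lem:green}(3),
\[\cD J\approx N_{\theta_a}-N_{\theta_1}+2V\log(\theta_a/\theta_1)\approx\cN_a-\cN_1+2V\log a.\]
Integrate this over the window. We have $0\le J\lesssim\Gamma+k^2\kappa$, so the end terms in \eqref{eq:dynkin} have mean $\preceq1$, which is $o(h)$. By \eqref{eq:conserve}, $[V]_s=[V]_t+o(1)$ in $L^1$ throughout the window.
\end{proof}

\begin{prop}\label{prop:variance}
In $L^1$, $\frac14[\|\hat\xi\|^2]_{t+h}=2\CR\frac hk[V]_t+o(h/k)$.
\end{prop}

\begin{proof}
Call $F$ \emph{admissible} if it is a finite sum $F(x)=\sum_i\alpha_i/(a_i+x)$ with $a_i\in[1,2]$ and $\sum_i\alpha_i=0$. Then $F=O((1+x)^{-2})$ and $\int_0^\infty F=-\sum_i\alpha_i\log a_i$. Define
\[\cA F=-xF'-2(1-e^{-x})F.\]
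Fix an admissible $F$, and sum \eqref{eq:R} with coefficients $\alpha_i$. The terms $\sum_v\xi(v)^2$ cancel. We have $\sum_i\alpha_if_{a_i}=-xF'-2(1-\lambda^k)F$, and $k|\lambda^k-e^{-x}||F|\lesssim1/(1+x)$ for all $\lambda\in[-1,1]$. So replacing $\lambda^k$ by $e^{-x}$ costs $O(Q)$. By \eqref{eq:rho2} and $\TV(u^2)\lesssim\|u\|\sqrt{\cE(u)}$,
\[\theta^{-1}|\ip{\rho-\tfrac12}{u^2}|\lesssim k\Theta\sqrt Q+\sqrt{Q\cB}.\]
Hence
\[\cD\sum_i\alpha_iR_{a_i}\approx k\int\cA F\,dS_\xi+\sum_i\alpha_i\cN_{a_i}.\]
Also $\sum_i\alpha_iR_{a_i}=k\int F\,dS_\xi+O(Q)$, and its normalised value at time $t$ is $\preceq1$ in $L^1$. By \eqref{eq:dynkin} and Lemma~\ref{lem:noise}, in $L^1$,
\begin{equation}\label{eq:master}
\Big[k\int F\,dS_\xi\Big]_{t+h}=\int_t^{t+h}\Big[k\int\cA F\,dS_\xi\Big]_s\,ds+2h[V]_t\int_0^\infty F+o(h).
\end{equation}

We use this identity twice. First take $F=1/(1+x)-1/(2+x)\ge0$. Since $xe^{-x}\le1-e^{-x}$,
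\[\partial_a\,\cA\frac1{a+x}=\frac{2\big(a(1-e^{-x})-xe^{-x}\big)}{(a+x)^3}\ge\frac{2(a-1)(1-e^{-x})}{(a+x)^3}.\]
Integrating over $a\in[1,2]$ gives $\cA F\le-(1-e^{-x})/(2+x)^3$. Thus \eqref{eq:master} yields the following bound, with no logarithmic loss:
\begin{equation}\label{eq:sharp}
\E\int_t^{t+h}\Big[k\int\frac{x\,dS_\xi}{(1+x)^4}\Big]_s\,ds\lesssim h.
\end{equation}

Second, the function $F_*$ of \eqref{eq:Fstar} solves $\cA F_*=0$. By Lemma~\ref{lem:approx} in the appendix, for each $\eps>0$ there is an admissible $F$ with
\[F(0)=1,\qquad|\cA F|\le\frac{\eps x}{(1+x)^4},\qquad\Big|\int_0^\infty F-\CR\Big|\le\eps.\]
For this $F$, \eqref{eq:sharp} shows that the right side of \eqref{eq:master} is $2\CR h[V]_t+O(\eps h)+o(h)$ in $L^1$. The constant in $O(\eps h)$ does not depend on $F$.

Finally, $|F(x)-\frac14(1+\lambda)^2\lambda^{2k}|\le C_Fx/(1+x)^2$. So the left side of \eqref{eq:master} differs from $\frac k4[\|\hat\xi\|^2]_{t+h}$ by at most $C_F[\cB]_{t+h}$, which is $o(h)$ in $L^1$. Let $k\to\infty$ and then $\eps\to0$.
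\end{proof}

\subsection{Absence of jumps}

The variance could in principle come from rare large changes. The next proposition excludes this.

\begin{prop}\label{prop:jumps}
For fixed $\eta\in(0,1)$, we have $\E[\|(|\hat\delta|-\eta)_+\|_1]_{t+h}=o(h/k)$.
\end{prop}

\begin{proof}
Let $\xi$ be $\delta$ or $-\delta$, and put $w=\hat\xi$. It suffices to bound $\|(w-\eta)_+\|_1$. Constants may depend on $\eta$. Set $\ell=k^{1/40}$ and $\beta=10(\log k)/\ell$, and define
\[\Psi=\frac1\beta\log\sum_{S}\exp\Big(\beta\sum_{v\in S}(\xi(v)-\eta)-\beta\ell|\partial S|\Big).\]
The sum is over all sets $S$ of vertices, and $\partial S$ is the edge boundary of $S$. On a tree, $\sum_Sy^{|\partial S|}=2(1+y)^{n-1}$. Hence $0\le\Psi\lesssim n$.

\emph{Step 1: $\Psi$ controls $w$.} Let $Z=\{w>\eta\}$ and $f=H\one_Z$, which takes values in $[0,1]$. Averaging over the level sets of $f$ gives
\[\tfrac12\ip{w-\eta(p+q)}{\one_Z}=\sum_v(\xi(v)-\eta)f(v)\le\Psi+\ell\,\TV(f).\]
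We have $\TV(f)\le\Theta\|\one_Z\|$, $\|p+q-1\|\le\Theta$ and $\|\one_Z\|\le\|w\|/\eta$. Therefore
\begin{equation}\label{eq:control}
\tfrac12\|(w-\eta)_+\|_1\le\Psi+C\ell\Theta\|w\|.
\end{equation}

\emph{Step 2: $w$ controls the growth of $\Psi$.} Choose $S$ at random, in proportion to its weight in the sum, and write $\E_S$ for the corresponding mean. Let $g(v)$ be the probability that $v\in S$. The partition function is at least $1$, so by Jensen's inequality
\[\E_S\Big[\frac{\beta\ell}2|\partial S|-\beta|S|\Big]\le\log\sum_Se^{-\beta\ell|\partial S|/2}\le\log2+nk^{-5}.\]
It follows that
\begin{equation}\label{eq:TVg}
\TV(g)\le\E_S|\partial S|\le\frac2\ell\|g\|_1+O(nk^{-5}).
\end{equation}
Attaching a leaf to $v$ multiplies the partition function by at most
\[1+g(v)\big(e^{\beta(\xi'(v)-\eta)}-1\big)+3k^{-10}.\]
Hence $\Delta\Psi\le(\xi'-\eta+4\beta)g+3k^{-9}$. By \eqref{eq:cross} and $\kappa\lesssim nk^{-7}$,
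\[\cL\Psi\le\sum_v(\xi(v)-\eta+4\beta)P^kg(v)+O(nk^{-5}).\]
Replacing $P^k$ by $H=P^k-\frac12P^k(I-P)$ costs at most $3\TV(g)$, and turns the sum into $\frac12\ip{w-(\eta-4\beta)(p+q)}g$. Also $\ip{|p+q-1|}g\le\beta\|g\|_1+\Theta^2/\beta$. With \eqref{eq:TVg}, this gives
\begin{equation}\label{eq:growth}
\cL\Psi\le\tfrac12\|(w-\eta+C\beta)_+\|_1+\ell\Theta^2+O(nk^{-5}).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:growth}, $\cL\Psi\lesssim\|w\|^2+\ell\Theta^2+nk^{-5}$. Sum this bound up to time $t+r_0$, where $r_0=3\log k$. Lemma~\ref{lem:window} gives
\[\E[\Psi]_{t+r_0}\lesssim e^{-r_0}+\sup_{r\le r_0}\E[\|w\|^2+\ell\Theta^2]_{t+r}\preceq1/k.\]
For the rest of the window we use
\[\|(w-\eta+C\beta)_+\|_1\le\|(w-\eta)_+\|_1+C'\beta\|w\|^2.\]
Together with \eqref{eq:control} and \eqref{eq:growth}, this gives
\[\cD\Psi\le C\big(\beta\|w\|^2+\ell\Theta\|w\|+\ell\Theta^2+nk^{-5}\big).\]
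By Lemma~\ref{lem:window}, the first three terms have normalised means $\preceq h/(\ell k)$, $\preceq\ell h^{1/2}k^{-19/18}$ and $\lesssim\ell k^{-10/9}$. Each of these is $o(1/k)$. So $\E[\Psi]_{t+h}=o(h/k)$ by \eqref{eq:dynkin}, and \eqref{eq:control} completes the proof.
\end{proof}

\subsection{The diffusion limit [Proof of Theorems~\ref{thm:rates} and~\ref{thm:fringe} for odd $k$]}\label{sec:diffusion}

Put $Y(\Phi)=\frac12\ip1{\Phi(p)}$.

\begin{prop}\label{prop:step}
Let $\Phi$ be a function with bounded $C^3$ norm, possibly depending on $t$. Then, in $L^1$,
\[[Y(\Phi)]_{t+h}=[Y(\Phi)]_t+\frac hk[Y(\cG\Phi)]_t+o(h/k).\]
\end{prop}

\begin{proof}
By scaling, assume that $\|\Phi\|_{C^3}\le1/2$. Expand $\Phi(p)$ about $c$. We have $\frac12\ip1{\hat\xi}=\sum_v\xi(v)$ for every $\xi$. So \eqref{eq:count} and Lemma~\ref{lem:commute} give
\[Y(\Phi)=\sum_v\big(\Phi(c)+\Phi'(c)\delta\big)+\frac14\ip{\Phi''(c)}{(p-c)^2}+O\big(\|(p-c)^3\|_1+k\kappa+1\big).\]
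By \eqref{eq:conserve}, the normalised value of the first sum changes by $o(1/k)$ during the window. At time $t$ the other terms are $\preceq1/k$, by Lemma~\ref{lem:window}.

At time $t+h$ we may replace $p-c$ by $\hat\delta$ at a cost of $o(h/k)$, because $\E[\|p-c-\hat\delta\|^2]_{t+h}\lesssim k^{-10/9}$. Write $\Phi''=\omega_+^2-\omega_-^2$. Lemma~\ref{lem:commute} and Proposition~\ref{prop:variance} show that the normalised quadratic term is
\[\frac hk\Big[\sum_v\cG\Phi(c)\Big]_t+o(h/k)=\frac hk[Y(\cG\Phi)]_t+o(h/k).\]
For the cubic term, use $|\hat\delta|^3\le2\eta\hat\delta^2+8(|\hat\delta|-\eta)_+$. By Propositions~\ref{prop:variance} and~\ref{prop:jumps}, its normalised mean is $O(\eta h/k)+o(h/k)$, and $\eta$ is arbitrary.
\end{proof}

Now let $n$ be the final size and let $t^*=\sum_{j\le n}1/j$, so that $t^*/k=\tau+O(1/k)$. Fix a smooth $\Phi$ and a number $L\ge1$. We will find a profile, created at a time $i=o(n)$ and taking $o(n)$ values, such that
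\begin{gather}
\max_{i\le j\le n}\E\frac{\|e\|_j^2+\kappa}j\to0,\label{eq:F1}\\
\limsup\E\Big|\frac1n\sum_{v\in T_n}\Phi(c(v))-\cP_\tau\Phi(U_n)\Big|\le C_\Phi e^{-\CR L/2}.\label{eq:F2}
\end{gather}

\emph{Case 1: $t^*\le3h$.} Let $i=\lfloor\min(n,k)^{1/4}\rfloor$, and take the constant profile $c=U_i$. On $T_i$ we have $\sum_v\delta(v)=0$, so $|\sum_v\delta(v)f(v)|\le i\sqrt{i\,\cE(f)}$ for every $f$. Since
\[Q(\delta)=\max_f\Big(2\sum_v\delta(v)f(v)-\|f\|^2-k\cE(f)\Big),\]
this gives $Q(\delta)_i\le i^3/k$. By Corollary~\ref{cor:stable} and Lemma~\ref{lem:commute},
\begin{equation}\label{eq:early}
\max_{i\le j\le n_{3h}}\E\frac{\|e\|_j^2}j\lesssim\frac{i^2}k+\frac1i+\frac h{\sqrt k}\to0.
\end{equation}
This is \eqref{eq:F1}. Also $\tau\to0$ and $U_i-U_n\to0$ in $L^2$, so \eqref{eq:F2} holds.

\emph{Case 2: $t^*>3h$.} Let $t_0=\max(h,t^*-Lk)$ and $\mathcal I=[t_0,t_0+Lk]$. Put $\Phi_t=\cP_{(t^*-t-h)_+/k}\Phi$. These functions are bounded in $C^4$. For $t\le t^*-h$ we have
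\[\Phi_{t-h}=\Phi_t+\frac hk\cG\Phi_t+O(h^2/k^2).\]
For deterministic $t\in\mathcal I$, let $\eps(t)$ be the sum of two quantities. The first is the $L^1$ error in Proposition~\ref{prop:step} for $\Phi_t$. The second is $\E[Q(\delta)]_t$ for the profile created at time $n_t$. We have proved that $\int_{\mathcal I}\eps(t)\,dt=o(h)$.

There is therefore an $s\in[t_0,t_0+h)$ such that the sum of $\eps$ over the points of $s+h\mathbb N$ in $\mathcal I$ is $o(1)$. Let $s'$ be the last of these points not exceeding $t^*-h$. Telescoping gives, in $L^1$,
\begin{equation}\label{eq:telescope}
[Y(\Phi)]_{s'}=[Y(\cP_{(t^*-s)/k}\Phi)]_s+o(1).
\end{equation}
Take the profile created at time $i=n_{s'}$. It has at most $k+1=o(n)$ values. Since $\eps(s')=o(1)$ and $t^*-s'\le2h$, Corollary~\ref{cor:stable} and Lemma~\ref{lem:commute} give \eqref{eq:F1}. By \eqref{eq:count} and \eqref{eq:conserve}, the left side of \eqref{eq:telescope} is $n^{-1}\sum_{v\in T_n}\Phi(c(v))+o(1)$.

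It remains to evaluate the right side of \eqref{eq:telescope}. If $t_0=h$, then $s\le2h$. The estimate \eqref{eq:early} for the constant profile of Case 1 still holds, and shows that the right side is $\cP_\tau\Phi(U_n)+o(1)$.

If $t_0>h$, then $\tau$ and $(t^*-s)/k$ are both at least $L-o(1)$. Let $\Phi_0$ be the affine function that agrees with $\Phi$ at $0$ and $1$. Then $|\Phi-\Phi_0|\le C_\Phi c(1-c)$, and $\Phi_0$ is invariant under the semigroup. By \eqref{eq:decay}, both $\cP_\tau\Phi$ and $\cP_{(t^*-s)/k}\Phi$ are uniformly within $C_\Phi e^{-\CR L/2}+o(1)$ of $\Phi_0$. Since $\frac12\ip1p=|A|$, we have $[Y(\Phi_0)]_s=\Phi_0(U_n)+o(1)$. This proves \eqref{eq:F2}.

\smallskip
By \eqref{eq:F1} and \eqref{eq:count}, $Y(\Phi)_n=\sum_v\Phi(c(v))+o(n)$. Letting $L\to\infty$ in \eqref{eq:F2} proves the first limit of Theorem~\ref{thm:rates} for smooth $\Phi$, and the continuous case follows by uniform approximation. The second limit follows from Lemma~\ref{lem:smooth}.

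Next take $\Phi=\pi_\ft$. By \eqref{eq:F1} and Lemma~\ref{lem:fringe} in the appendix, $X_n^\ft=\sum_v\pi_\ft(c(v))+o(n)$. So $X_n^\ft/n-\cP_\tau\pi_\ft(U_n)\to0$ in $L^1$ for each $\ft$. The size of $\cT_c$ is tight uniformly in $c$, by comparison with a Yule process of rate $2$. Both families are probability distributions on finite trees, so convergence for each $\ft$ implies convergence in total variation. \qed

\subsection{Even walks [Proof of Theorem~\ref{thm:fringe} for even $k$]}

Take $c=1/2$ and $\xi=\delta$. The new vertex now has charge $-\xi(V_n)$. The second term of \eqref{eq:update} therefore contributes $-2z\ip{\xi/D}{P^kg}$, which is at most $0$ because $k$ is even. By \eqref{eq:rhoerr}, $\cB\le R_1$ and $\Gamma\lesssim n\sqrt k+k$,
\[\cD R_1\le-\tfrac12R_1+C(n\sqrt k+k).\]
By \eqref{eq:drift}, $\E Q(\delta)_j/j\lesssim k^{-1/2}+j^{-1/2}$ for all $j$. Lemma~\ref{lem:commute} gives the same bound for $\E\|e\|_j^2/j$, and $|\rho-1/2|\le e$. Apply Lemma~\ref{lem:fringe} and conclude as in the odd case. \qed

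\section{Proofs of global properties}\label{sec:pglobal}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
The degree of a non-root vertex is determined by its fringe subtree. So Theorem~\ref{thm:fringe} holds with $X_n^d$ and $\pi_d$ in place of $X_n^\ft$ and $\pi_\ft$. For odd $k$, $U_n\to U$ in distribution, and $\cP_\tau\pi_d(c)$ is jointly continuous in $\tau$ and $c$. This gives the limits in (1) and (2). The even case follows from $\pi_d(1/2)=4/(d(d+1)(d+2))$.

For $0<r\le1$, \eqref{eq:pid} shows that $y_d(r)$ is asymptotic to a positive multiple of $d^{-1-1/r}$. This gives the exponent in (1). Also
\[\sum_{j\ge d}y_j(r)=\prod_{j<d}\frac{jr}{1+jr}\le\frac1d,\]
and the product increases with $r$. For $\tau>0$, the diffusion started inside $(0,1)$ has full support by \eqref{eq:semigroup}. These facts give the tail in (2).

Finally,
\[1-\pi_1(c)=\frac{3c(1-c)}{2+c(1-c)}.\]
If $\tau\to\infty$, then $X_n^{\ge2}/n\to0$ by \eqref{eq:decay}. Otherwise $\tau$ has a finite limit along a subsequence, and along it $X_n^{\ge2}/n$ converges in distribution to an almost surely positive variable. This proves (3).
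\end{proof}

\section{Open questions and future directions}\label{sec:open}

\begin{enumerate}
\item By \eqref{eq:semigroup}, the limiting proportion of non-leaves is $e^{-\CR\tau/2+o(\tau)}$ for large $\tau$, and $e^{-\CR\tau/2}=n^{-\CR/(2k)}$. This suggests that for fixed odd $k$ there are $n^{\mu_k+o(1)}$ non-leaves, with
\[1-\mu_k\sim\frac{\CR}{2k}\qquad(k\to\infty).\]
Our error terms are additive, so they do not prove this. Regions in which one colour has density of order $1/k$ could also change the constant.
\item What is the largest degree when $k$ is odd and of order $\log n$?
\item Suppose that the walk length is random and odd, and that after division by $k$ it has a limit law with Laplace transform $\varphi$. Does Theorem~\ref{thm:fringe} hold with $\varphi(s)$ in place of $e^{-s}$ in \eqref{eq:Fstar}?
\item Is there a direct link with random sequential adsorption that explains R\'enyi's constant?
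\end{enumerate}

\section{Appendix}

\begin{lem}\label{lem:approx}
For every $\eps>0$ there is an admissible $F$ with $F(0)=1$, $|\cA F|\le\eps x/(1+x)^4$ on $[0,\infty)$, and $|\int_0^\infty F-\CR|\le\eps$.
\end{lem}

\begin{proof}
Put $y=1/(1+x)$ and write $F=y^2\phi(y)$. Then $\int_0^\infty F=\int_0^1\phi$ and
\[\cA F=y^2\big(y(1-y)\phi'+2(e^{-x}-y)\phi\big).\]
Since $|e^{-x}-y|\lesssim y(1-y)$, we get $|\cA F|\lesssim\|\phi\|_{C^1}\,x/(1+x)^4$.

The function $\phi_*$ corresponding to $F_*$ lies in $C^1[0,1]$. This is clear away from $y=0$. Near $y=0$ it is a constant multiple of $(1-y)^{-2}\exp(-2\int_x^\infty e^{-s}\,ds/s)$, which is smooth.

For $0<s\le1$, the choice $\phi=1/(1+sy)$ gives the admissible function
\[\frac1s\Big(\frac1{1+x}-\frac1{1+s+x}\Big).\]
Expanding in $s$ at $0$ shows that the closed span of these $\phi$ in $C^1[0,1]$ contains all polynomials. It therefore contains $\phi_*$. Approximate $\phi_*$, normalise the value at $y=1$, and use $\cA F_*=0$.
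\end{proof}

\begin{lem}\label{lem:fringe}
Let $n\to\infty$, with $k=k(n)$ arbitrary. Consider a profile created at a time $o(n)$ and taking at most $m=o(n)$ values. Let $\bar\rho$ equal $c$ on blue vertices and $1-c$ on red ones. Suppose that, for every $\eps>0$,
\[\max_{\eps n\le j\le n}\E\frac{\|\rho-\bar\rho\|_{1,j}+\kappa}j\to0,\]
where the norm is taken in $T_j$. Then $X_n^\ft=\sum_{v\in T_n}\pi_\ft(c(v))+o(n)$ in $L^1$ for every $\ft$. Moreover, $\pi_\ft$ is smooth on $[0,1]$.
\end{lem}

\begin{proof}
We prove the statement for coloured shapes $\ft$, and then sum over the colour of the root. For the process defining $\cT_c$, let $\iota_c$ be the initial law, $r_c(\ft',\ft)$ the jump rates, and $r_c(\ft)$ the total rate out of $\ft$. Then
\begin{equation}\label{eq:balance}
(1+r_c(\ft))\pi_\ft(c)=\iota_c(\ft)+\sum_{\ft'}r_c(\ft',\ft)\pi_{\ft'}(c),
\end{equation}
where $\ft'$ has one vertex fewer than $\ft$. The rates are affine in $c$, so smoothness follows by induction.

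For each value $c$ of the profile, let $N(c)$ count the vertices with that value. Let $N_\ft(c)$ count those among them, other than the root, whose fringe subtree is $\ft$. We make three observations.
\begin{itemize}
\item A vertex lies in at most $|\ft|$ fringe subtrees of size at most $|\ft|$.
\item At most $|\ft|\kappa$ such subtrees contain a cut.
\item In a block $\mathsf b$, the degrees of each colour class sum to $|\mathsf b|-1$, apart from the contribution of cuts.
\end{itemize}
Replacing $\rho$ by $\bar\rho$ therefore gives
\begin{align*}
\cL N(c)&=N(c)+\text{error},\\
\cL N_\ft(c)&=\iota_c(\ft)N(c)+\sum_{\ft'}r_c(\ft',\ft)N_{\ft'}(c)-r_c(\ft)N_\ft(c)+\text{error}.
\end{align*}
The absolute errors, summed over $c$, are at most $C_\ft(\|\rho-\bar\rho\|_1+\kappa+1)$. By \eqref{eq:balance}, $Z_\ft=N_\ft-\pi_\ft N$ satisfies
\[\cD Z_\ft(c)=-(1+r_c(\ft))Z_\ft(c)+\sum_{\ft'}r_c(\ft',\ft)Z_{\ft'}(c)+\text{error}.\]

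We claim that $\max_{\eps n\le j\le n}\E\sum_c|Z_\ft(c)_j|/j\to0$ for every $\eps>0$, and argue by induction on $|\ft|$. Solve the linear recursion \eqref{eq:drift} from time $\eps'\eps n$. The initial value contributes $O(\eps')$. The errors and the smaller shapes contribute $o(1)$, by the assumption and the induction hypothesis. Each step changes the vector $(Z_\ft(c))_c$ by at most $C_\ft$ in $\ell^1$, so by Cauchy--Schwarz the martingale terms contribute $O(\sqrt{m/(\eps'\eps n)})=o(1)$. Letting $\eps'\to0$ proves the claim, and with it the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{RFT} L. Addario-Berry, S. Briend, L. Devroye, S. Donderwinkel, C. Kerriou and G. Lugosi, Random friend trees, arXiv:2403.20185 (2024).
\bibitem{Aldous} D. Aldous, Asymptotic fringe distributions for general families of random trees, \emph{Ann. Appl. Probab.} 1 (1991), 228--266.
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random networks, \emph{Science} 286 (1999), 509--512.
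\bibitem{BDW} T. Bohman, Q. Dubroff and L. Warnke, On the random friend tree, arXiv:2612.37642 (2026).
\bibitem{CJ} C. Cannings and J. Jordan, Random walk attachment graphs, \emph{Electron. Commun. Probab.} 18 (2013), no.~77.
\bibitem{EIPR} J. Engl\"ander, G. Iacobelli, G. Pete and R. Ribeiro, Structural results for the tree builder random walk, arXiv:2311.18734 (2023).
\bibitem{ES} T. S. Evans and J. P. Saram\"aki, Scale-free networks from self-organization, \emph{Phys. Rev. E} 72 (2005), 026138.
\bibitem{HKRZ} H. Hartle, P. L. Krapivsky, S. Redner and Y. Zhang, Anomalous scaling in redirection networks, arXiv:2604.01540 (2026).
\bibitem{IFN} G. Iacobelli, D. R. Figueiredo and G. Neglia, Transient and slim versus recurrent and fat: random walks and the trees they grow, \emph{J. Appl. Probab.} 56 (2019); arXiv:1711.02913.
\bibitem{Kimura} M. Kimura, Process leading to quasi-fixation of genes in natural populations due to random fluctuation of selection intensities, \emph{Genetics} 39 (1954), 280--295.
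\bibitem{KR} P. L. Krapivsky and S. Redner, Emergent network modularity, \emph{J. Stat. Mech.} (2017), 073405.
\bibitem{Renyi} A. R\'enyi, On a one-dimensional problem concerning random space-filling, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 3 (1958), 109--127.
\bibitem{Ros} S. Rosengren, A multi-type preferential attachment tree, arXiv:1704.03256 (2017).
\bibitem{SK} J. Saram\"aki and K. Kaski, Scale-free networks generated by random walkers, \emph{Physica A} 341 (2004), 80--86.
\end{thebibliography}
\end{document}
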